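\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Wong--Zakai limits at and below Hurst index $1/4$, and related stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\dot Y^n=\sum_a V_a(Y^n)\dot X^{n,a}$, where $X^n$ is the piecewise linear interpolation of a $d$-dimensional fractional Brownian motion $X$ with Hurst index $H\le 1/4$. The L\'evy area diverges in this range, and we neither rescale nor correct the equation. For analytic divergence-free vector fields on a compact manifold and an absolutely continuous initial law, it is shown that the finite-dimensional laws of $Y^n$ nevertheless converge, jointly with $X$. In the limit, the functions annihilated by all Lie brackets of the $V_a$ obey the ordinary chain rule. All other degrees of freedom reach equilibrium instantly, and independently at distinct times. On noncompact spaces the solution may instead escape to infinity, and the two cases are classified for all linear equations without drift. A time-averaged version is proved for all smooth divergence-free fields, with a drift, for general partitions and regularizations, and for a class of Gaussian and non-Gaussian noises. The value $1/4$ is sharp.
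\end{abstract}

\noindent\textbf{MSC Classification 2020}: 60G22; 60H10; 60L20; 37A25.

\section{Introduction}

This article determines what becomes of a volume-preserving Stratonovich equation when its noise is too irregular to have a L\'evy area. We begin by recalling where the question comes from.

\subsection{Historical background}

Let $X$ be a continuous process in $\R^d$, and let $X^n$ be smooth or piecewise linear approximations of it. The most direct way to interpret a Stratonovich equation driven by $X$ is to solve
\begin{equation}\label{ode}
\dot Y^n_t=V_0(Y^n_t)+\sum_{a=1}^dV_a(Y^n_t)\,\dot X^{n,a}_t
\end{equation}
and to let $n\to\infty$. For Brownian motion this goes back to Wong and Zakai \cite{WZ}. If $V_1,\dots,V_d$ commute, it works for every continuous $X$, by the method of Doss \cite{Doss} and Sussmann \cite{Sus}. In general, Lyons' theory \cite{Lyons} reduces the problem to the convergence of iterated integrals. For fractional Brownian motion (fBm), Coutin and Qian \cite{CQ} proved that these converge when $H>1/4$, and that the L\'evy area diverges when $H\le1/4$. See \cite{FV,GK} for general Gaussian processes.

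Scalar calculus reaches further. The symmetric integral of fBm satisfies the chain rule for all $H>1/6$ \cite{GNRV,CN}. Russo and Viens \cite{RVi} extended this, under technical conditions, to Gaussian processes whose canonical metric satisfies $\delta(r)=o(r^{1/6})$, without self-similarity or stationary increments.

\subsection{Specific motivations}

One reason given in \cite{RVi} for working with regularizations is that no L\'evy area has to be supplied in advance. This leads to asking what such approximations produce for a system of equations when $H\le1/4$. The divergence of the area does not settle the matter. It does not exclude convergence in law on a compact space, and it does not say which part of the calculus survives.

A ball rolling along a planar fBm shows the difficulty. The divergent area multiplies $[V_1,V_2]$, which only spins the ball about its point of contact. One might expect the spin to be lost while the point of contact still traces a curve on the ball. We will see that this is false. The divergence spreads to the brackets of every length, and the whole orientation becomes uniform at once.

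\subsection{Summary of results and structure of article}

Suppose that the vector fields preserve a volume $\mu$. Let $\K$ be the space of square-integrable functions annihilated by all brackets of $V_1,\dots,V_d$ of length at least two, and let $P$ be the orthogonal projection on $\K$ [Section \ref{DEF}].

\begin{itemize}
\item For \emph{all smooth} divergence-free fields, $g(Y^n)$ may be replaced by $Pg(Y^n)$ in time integrals, however short the interval [Section \ref{GEN}, Theorem \ref{erg}]. The noise may be fBm with $H\le1/4$, or a more general Gaussian process, plus any independent continuous process.

\item For \emph{analytic} divergence-free fields without drift, and fBm with $H\le 1/4$ interpolated on the uniform grid, we obtain the limit law. If $Y^{n,y}$ starts from $y$ and $0<t_1<\dots<t_p$, then
\[
\E\Big[G(X)\prod_{i}f_i(Y^{n,y}_{t_i})\Big]\longrightarrow
\E\Big[G(X)\prod_{i}(Pf_i)\big(e^{X_{t_i}\cdot V}y\big)\Big]\quad\text{in }L^2(\mu(dy)).
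\]
This is our main result [Section \ref{GAUSS}, Theorem \ref{main}]. It also covers smooth fields whose brackets span the tangent space, and a class of Gaussian processes with $\int_0^1\delta^4(r)r^{-2}dr=\infty$. We apply it to linear equations, to rolling on surfaces and to a transport equation.

\item A drift is replaced by its average, which gives a Stratonovich equation on the commutative quotient [Section \ref{STOCH}, Corollary \ref{aver}]. On a compact manifold, if the brackets span the tangent space and the fields preserve no volume, the logarithm of the Jacobian diverges instantly [Corollary \ref{compr}].
\end{itemize}

Except on Lie groups, our statements hold in the mean with respect to the starting point. When no volume is preserved, we do not identify the limit law of $Y^n_t$ itself. Three technical lemmas are proved in the Appendix [Section \ref{APP}].

\subsection{Relation with other recent work}

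Rough paths above fBm exist for every $H$ \cite{LV,NT}, but for $H\le1/4$ they are not limits of the usual approximations; see \cite{CF} on the question of their locality. The appearance of an independent Brownian motion in the area for $H\le1/4$ was studied in \cite{Unt,Nou}.

The closest work is Hairer's \cite{Hai}. He multiplies the mollified noise by a vanishing constant, equal to $\varepsilon^{1/4-H}$ when $H<1/4$, and obtains a diffusion driven by the fields $[V_a,V_b]$, with no assumption on divergences. By self-similarity, this describes (\ref{ode}) on time intervals of length $\varepsilon^{1-4H}$. It suggests fast equilibration when these fields alone generate the tangent space. When $d=2$, however, his limit stays on a single curve. Our results concern times of order one, on which all longer brackets act as well. We know of no earlier identification of the limit of (\ref{ode}) on this scale for general noncommuting fields. In contrast with mixing results such as \cite{CKRZ,Gal}, neither the amplitude nor the spatial frequency of the velocity field is sent to infinity.

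The proofs use no iterated integrals. They rest on several known ideas. A covariation is the difference between a backward and a forward integral \cite{RV,FPS}. Time reversal then bounds additive functionals, as in \cite{LZ,KV}. Fractional Brownian motion is a superposition of Ornstein--Uhlenbeck processes \cite{CC}. Finally, estimates pass to commutators, in the spirit of \cite{Hor}. We apply the first two ideas to finitely many Ornstein--Uhlenbeck components of the noise, with constants which do not depend on the rest of it.

\section{Definitions}\label{DEF}

Let $M$ be a smooth manifold without boundary, and $\mu$ a measure on $M$ with a smooth positive density. The vector fields $V_0,\dots,V_d$ are smooth and divergence-free for $\mu$. We assume that the solutions of $\dot y=V_0(y)+\sum_au^a(t)V_a(y)$ exist for all positive and negative times whenever $u$ is locally bounded. This is automatic on a compact manifold, for bounded fields on a Euclidean space, and for left-invariant fields on a Lie group. The resulting flows are diffeomorphisms preserving $\mu$. When $V_0=0$, we write $e^{x\cdot V}$ for the time-one map of $x\cdot V=\sum_{a=1}^dx^aV_a$.

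The process $X$ is continuous, indexed by $\R$, and $X_0=0$. We fix an arbitrary $T>0$ and use two kinds of approximation.

\begin{description}
\item[(I)] $X^n$ interpolates $X$ linearly along deterministic partitions of $[0,T]$ whose mesh tends to $0$.
\item[(R)] $X^n_t=\int X_{t+\varepsilon u}\,\rho(u)du$, where $\varepsilon=\varepsilon_n\to0$ and $\rho$ is a probability density of bounded variation supported in $[-1,1]$.
\end{description}

The uniform density in (R) gives the difference quotient which defines the symmetric integral. We denote by $Y^{n,y}$ the solution of (\ref{ode}) started from $y$.

Let $\I$ be the linear span of the brackets
\[
[V_{a_1},[V_{a_2},\dots,[V_{a_{l-1}},V_{a_l}]\dots]],\qquad l\ge2,\quad 1\le a_i\le d .
\]
Let $\K$ be the set of $f\in L^2(\mu)$ such that $Wf=0$ in the sense of distributions for all $W\in\I$. Since each $W$ is divergence-free,
\begin{equation}\label{perp}
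\K^\perp=\overline{\operatorname{span}}\,\{W\varphi:\ W\in\I,\ \varphi\in C_c^\infty(M)\}.
\end{equation}
The equation $Wf=0$ says that $f$ is invariant under the local flow of $W$. Thus $\K$ is the $L^2$ space of a $\sigma$-field of invariant sets, and the orthogonal projection $P$ on $\K$ is a conditional expectation. In particular,
\begin{equation}\label{cond}
\|Pf\|_\infty\le\|f\|_\infty,\qquad P(fk)=k\,Pf\qquad(f\in L^2\cap L^\infty,\ k\in\K).
\end{equation}
We will sometimes use the following condition of H\"ormander type.

\begin{description}
\item[(H)] $\I$ spans the tangent space at each point of a connected open set whose complement is $\mu$-null.
\end{description}

Under (H), the elements of $\K$ are constant. Hence $Pf$ is the mean of $f$ if $\mu$ is finite, and $P=0$ otherwise.

\section{General case: time averages}\label{GEN}

\subsection{An instantaneous ergodic theorem}

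Our assumption on the noise is only a lower bound on its irregularity.

\begin{description}
\item[(A)] A copy of $X$ can be defined together with independent stationary Ornstein--Uhlenbeck processes $\xi^k=(\xi^{k1},\dots,\xi^{kd})$, $k\ge1$, with covariances $v_ke^{-\lambda_k|t-s|}\mathrm{Id}$, where $v_k,\lambda_k>0$ and
\[
\sum_kv_k<\infty,\qquad\sum_k\lambda_kv_k^2=\infty,
\]
so that for every $m$ the process $X-\sum_{k\le m}(\xi^k-\xi^k_0)$ is independent of $(\xi^1,\dots,\xi^m)$.
\end{description}

Adding an independent continuous process to $X$, Gaussian or not, preserves (A). For fBm one can take $\lambda_k=2^k$ and $v_k=c\,2^{-2kH}$, and the second series diverges exactly when $H\le1/4$. More generally, write $\delta^2(r)=\E[(X^1_{t+r}-X^1_t)^2]$ and consider the following class.

\begin{description}
\item[(G)] The components of $X$ are i.i.d.\ centered Gaussian processes with stationary increments, and for some measure $\Pi$ on $(0,\infty)$,
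\[
\delta^2(r)=2\int(1-e^{-\lambda r})\,\Pi(d\lambda)\quad(r\ge0),\qquad\int_0^1\frac{\delta^4(r)}{r^2}\,dr=\infty .
\]
\end{description}

This class contains fBm with $H\le1/4$, for which $\Pi(d\lambda)=c\lambda^{-1-2H}d\lambda$. It also contains processes with $\delta(r)\asymp r^{1/4}\log^{-\beta}(1/r)$ for each $\beta\le1/4$.

\begin{lemma}\label{noise}
Condition (G) implies (A). So does the assumption that the components of $X$ are i.i.d.\ centered Gaussian processes with stationary increments and a spectral density bounded below by $c(1+|\omega|)^{-3/2}$, $c>0$.
\end{lemma}

\begin{theorem}\label{erg}
Assume (A), and let $X^n$ be of type (I) or (R). Let $Y^n$ solve (\ref{ode}) from a point $Y_0$ which is independent of $X$ and has a bounded density with respect to $\mu$. Then for every $g\in L^2(\mu)$,
\[
\lim_{n\to\infty}\E\Big[\sup_{t\le T}\Big|\int_0^t(g-Pg)(Y^n_s)\,ds\Big|\Big]=0 .
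\]
\end{theorem}

The threshold cannot be improved. For fBm with $H>1/4$ and compact $M$, the solutions driven by the interpolations converge uniformly to a continuous process \cite{CQ,FV}. The conclusion for $g=[V_a,V_b]\varphi$ would then force $g(Y_0)=0$ almost surely, for every initial density. It therefore fails unless the fields commute.

\subsection{A covariation inequality}

We work on the space given by (A), with $Y_0$ independent of $X$ and of all the $\xi^k$. Let $\Lambda$ be a bound on the density of $Y_0$. Put $c_k=\lambda_kv_k$, so that
\begin{equation}\label{ou}
d\xi^{ka}_t=\sqrt{2c_k}\,d\beta^{ka}_t-\lambda_k\xi^{ka}_t\,dt
\end{equation}
for independent Brownian motions $\beta^{ka}$. Let $\mathcal C$ be the space of functions $F(z,y)$ which are polynomials in finitely many variables $z^{ka}$, with coefficients in $C_c^\infty(M)$. On $\mathcal C$ define
\[
\|F\|^2=\E\int_MF(\xi_0,y)^2\mu(dy),\qquad
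D_{ka}=\frac{\partial}{\partial z^{ka}}+V_a,\qquad
D^*_{ka}=\frac{z^{ka}}{v_k}-D_{ka}.
\]
Fix $t\le T$ and set
\[
I_n(F)=\int_0^tF(\xi_s,Y^n_s)\,ds,\qquad N(F)=\limsup_{n\to\infty}\E|I_n(F)|.
\]
Then $N$ is a seminorm on $\mathcal C$. The point of the next inequality is that its constant does not depend on $m$.

\begin{proposition}\label{cov}
For every $m$ and all $F_{ka}\in\mathcal C$,
\[
N\Big(\sum_{k\le m}\sum_{a=1}^dc_kD^*_{ka}F_{ka}\Big)^2\le18\,\Lambda T\sum_{k\le m}\sum_{a=1}^dc_k\|F_{ka}\|^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 0: setup.} Adding zero terms, we may assume that the $F_{ka}$ involve only the variables $z^{lb}$ with $l\le m$. In this proof $\xi=(\xi^1,\dots,\xi^m)$ and $R=X-\sum_{k\le m}(\xi^k-\xi^k_0)$. Thus $\xi$, $R$ and $Y_0$ are independent.

In case (I), let $t_j$ be the partition points and put $\varepsilon=0$. In case (R), let $t_j=3j\varepsilon$. Let $t_J$ be the last of these points in $[0,t]$; sums run over $0\le j<J$. Put
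\[
s_j=t_j+\varepsilon,\qquad s'_j=t_{j+1}-\varepsilon,\qquad h_j=s'_j-s_j=\vartheta\,(t_{j+1}-t_j),
\]
where $\vartheta=1$ in case (I) and $\vartheta=1/3$ in case (R). The increments of $X^n$ before $t_j$ depend only on those of $X$ before $s_j$. The increments of $X^n$ after $t_{j+1}$ depend only on those of $X$ after $s'_j$. For $F\in\mathcal C$ write
\[
F_j=F(\xi_{s_j},Y^n_{t_j}),\qquad F'_j=F(\xi_{s'_j},Y^n_{t_{j+1}}),\qquad\Delta_j\xi=\xi_{s'_j}-\xi_{s_j}.
\]
The following lemma computes the covariation of $F(\xi,Y^n)$ with $\xi^{ka}$. It uses nothing about $R$ except continuity and independence. Here $o(1)$ denotes a term tending to $0$ in probability.

\begin{lemma}\label{bracket}
Let $F\in\mathcal C$ involve only the $z^{lb}$ with $l\le m$, and let $k\le m$. Both $\sum_jh_jF_j$ and $\sum_jh_jF'_j$ equal $\vartheta I_n(F)+o(1)$, and
\[
\sum_j(F'_j-F_j)\,\Delta_j\xi^{ka}=2\vartheta c_k\,I_n(D_{ka}F)+o(1).
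\]
\end{lemma}

\step{Step 1: forward and backward sums.} Define
\[
e^{+}_{jka}=\xi^{ka}_{s'_j}-e^{-\lambda_kh_j}\xi^{ka}_{s_j},\qquad
e^{-}_{jka}=\xi^{ka}_{s_j}-e^{-\lambda_kh_j}\xi^{ka}_{s'_j}.
\]
The vector $e^+_j$ is independent of $(\xi_s)_{s\le s_j}$, and the vector $e^-_j$ is independent of $(\xi_s)_{s\ge s'_j}$. Each has independent centered coordinates, of variance $v_k(1-e^{-2\lambda_kh_j})\le2c_kh_j$. We have the identity
\[
(F'_j-F_j)\Delta_j\xi^{ka}=-F_je^+_{jka}-F'_je^-_{jka}
+(1-e^{-\lambda_kh_j})\big(F_j\xi^{ka}_{s_j}+F'_j\xi^{ka}_{s'_j}\big).
\]
By Lemma \ref{bracket}, the sum over $j$ of the last term is $2\vartheta\lambda_kI_n(z^{ka}F)+o(1)$. Take $F=F_{ka}$, sum over $j,k,a$, and apply the lemma to the left side. Since $\lambda_k=c_k/v_k$, we get
\begin{equation}\label{fb}
2\vartheta\,I_n\Big(\sum_{k,a}c_kD^*_{ka}F_{ka}\Big)=S^++S^-+o(1),
\end{equation}
where $S^+=\sum_{j,k,a}(F_{ka})_j\,e^+_{jka}$ and $S^-=\sum_{j,k,a}(F_{ka})'_j\,e^-_{jka}$.

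\step{Step 2: variances.} Let $S^\pm(y)$ be these sums when the starting point is $y$. Then $\E|S^\pm|^2\le\Lambda\,\E\int|S^\pm(y)|^2\mu(dy)$. For fixed $y$, the point $Y^{n,y}_{t_j}$ is a function of $R$ and $(\xi_s)_{s\le s_j}$. The terms of $S^+(y)$ are therefore orthogonal. Since the flow preserves $\mu$ for every realization of the noise,
\begin{equation}\label{var}
\E\int|S^+(y)|^2\mu(dy)\le2T\sum_{k,a}c_k\|F_{ka}\|^2 .
\end{equation}

For $S^-$, fix the noise and make the change of variable $y'=Y^{n,y}_{t_J}$, which preserves $\mu$. For fixed $y'$, the position at time $t_{j+1}$ is found by solving (\ref{ode}) backward from $t_J$. It is thus a function of $R$ and $(\xi_s)_{s\ge s'_j}$. The terms of $S^-$ are now orthogonal for each $y'$, and (\ref{var}) holds for $S^-$ too.

The left side of (\ref{fb}) is bounded in $L^2(\Omega)$, and so are $S^\pm$. Hence the remainder in (\ref{fb}) tends to $0$ in $L^1(\Omega)$. As $\vartheta\ge1/3$, the proposition follows.
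\end{proof}

\subsection{Proof of Theorem \ref{erg}}

Let $\mathcal N$ be the linear space of all $g\in C_c^\infty(M)$ such that $N(\chi g)=0$ for every polynomial $\chi(z)$.

\step{Step 1: brackets of length two.} Let $a\ne b$. The operators $z^{ka}/v_k-\partial/\partial z^{ka}$ commute with each other and with the vector fields. Hence, for every $k$,
\[
D^*_{ka}D^*_{kb}-D^*_{kb}D^*_{ka}=[V_a,V_b].
\]
We average this identity over $k\le m$ with weights $c_kv_k/\sigma_m$, where $\sigma_m=\sum_{k\le m}c_kv_k$. Given $\chi$ and $\varphi\in C^\infty_c(M)$, put
\[
F_{ka}=\frac{v_k}{\sigma_m}D^*_{kb}(\chi\varphi),\qquad F_{kb}=-\frac{v_k}{\sigma_m}D^*_{ka}(\chi\varphi).
\]
Then $\chi\,[V_a,V_b]\varphi=\sum_{k\le m}c_k(D^*_{ka}F_{ka}+D^*_{kb}F_{kb})$. For all but finitely many $k$, the polynomial $\chi$ does not involve $z^k$, and
\[
\|D^*_{ka}(\chi\varphi)\|^2=v_k^{-1}\|\chi\varphi\|^2+\|\chi V_a\varphi\|^2 .
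\]
Since the $v_k$ are bounded, $\|D^*_{ka}(\chi\varphi)\|^2\le C/v_k$ for all $k$ and $a$, with $C$ depending on $\chi$ and $\varphi$. Proposition \ref{cov} gives
\[
N\big(\chi\,[V_a,V_b]\varphi\big)^2\le\frac{C'}{\sigma_m^2}\sum_{k\le m}c_kv_k=\frac{C'}{\sigma_m}.
\]
By (A), $\sigma_m=\sum_{k\le m}\lambda_kv_k^2\to\infty$. Thus $[V_a,V_b]\varphi\in\mathcal N$.

\step{Step 2: longer brackets.} Let $g\in\mathcal N$, and let $k$ be so large that $\chi$ does not involve $z^k$. Then
\[
\chi\,V_ag=\frac{z^{ka}\chi}{v_k}\,g-D^*_{ka}(\chi g).
\]
The seminorm of the first term on the right is zero, because $g\in\mathcal N$. Applying Proposition \ref{cov} to the second term, we obtain
\[
N(\chi V_ag)^2\le18\,\Lambda T\,\|\chi g\|^2/c_k .
\]
The sequence $c_k$ is unbounded, since $\sum c_kv_k=\infty$ and $\sum v_k<\infty$. Therefore $V_ag\in\mathcal N$. Now $[V_a,W]\varphi=V_a(W\varphi)-W(V_a\varphi)$. By induction on the length of the brackets, $W\varphi\in\mathcal N$ for all $W\in\I$ and $\varphi\in C_c^\infty(M)$.

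\step{Step 3: conclusion.} Taking $\chi=1$, we find that $\int_0^tW\varphi(Y^n_s)ds\to0$ in $L^1(\Omega)$ for each $t$. These integrals are uniformly Lipschitz in $t$, so the supremum over $t\le T$ also tends to $0$. For any $g\in L^2(\mu)$,
\[
\E\int_0^T|g(Y^n_s)|\,ds\le T\Lambda^{1/2}\|g\|_{L^2(\mu)} .
\]
By (\ref{perp}), the convergence extends to all of $\K^\perp$. \rule{0.5em}{0.5em}

\section{Gaussian case: the limit law}\label{GAUSS}

In this section $V_0=0$, and $X^n$ is the linear interpolation of $X$ at the times $j/n$.

\subsection{Convergence at fixed times}

We need one condition on the vector fields.

\begin{description}
\item[(B)] If $f\in\K$ and $x\in\R^d$, then $f\circ e^{x\cdot V}\in\K$.
\end{description}

\begin{lemma}\label{inv}
Condition (B) holds in each of the following cases: the manifold and the fields are analytic; (H) holds; $\I$ has constant rank; $\I$ is finite-dimensional. Under (B), for each $f\in\K$, each $t$ and each realization of $X$,
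\begin{equation}\label{chain}
f(Y^{n,y}_t)=f\big(e^{X^n_t\cdot V}y\big)\quad\text{for $\mu$-almost every }y.
\end{equation}
\end{lemma}

\begin{theorem}\label{main}
Assume (B), and let $X$ be fBm with $H\le1/4$, or any continuous process satisfying (G). Let $0<t_1<\dots<t_p$, let $f_1,\dots,f_p\in L^2(\mu)\cap L^\infty(\mu)$, and let $G$ be a bounded measurable function of $(X_t)_{t\ge0}$. Then, in $L^2(\mu(dy))$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\E\Big[G\prod_{i=1}^pf_i(Y^{n,y}_{t_i})\Big]
=\E\Big[G\prod_{i=1}^p(Pf_i)\big(e^{X_{t_i}\cdot V}y\big)\Big].
\end{equation}
\end{theorem}

To interpret this, let $Y_0$ have a density and be independent of $X$. If $\mu$ is a probability, then $Pf(y)=\int f\,d\mu_y$, where $\mu_y$ is the ergodic component of $y$ for the flows of $\I$. The theorem says that $(Y^n_{t_1},\dots,Y^n_{t_p})$ converges in law, jointly with $(X,Y_0)$. Given $(X,Y_0)$, the limits are independent, and the $i$th one is distributed according to the ergodic component of $e^{X_{t_i}\cdot V}Y_0$. Under (H) they are i.i.d.\ with law $\mu$, and independent of $X$. If (H) holds and $\mu$ is infinite, $Y^n_t$ leaves every compact set in probability, for each $t>0$.
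\medskip

\begin{proof}
\emph{Step 0: a reversible Markov chain.} Let $\zeta^a_t(u)$, $u\in L^2(\Pi)$, be the centered Gaussian family with
\[
\E[\zeta^a_s(u)\zeta^b_t(u')]=\mathbf 1_{a=b}\int u(\lambda)u'(\lambda)e^{-\lambda|t-s|}\,\Pi(d\lambda).
\]
Using an orthonormal basis of $L^2(\Pi)$, we regard $\zeta_t$ as a random element of $\R^{\mathbf N}$, with law $\gamma$. The process $\zeta$ is stationary, reversible and continuous in probability. It is Markov, since for $s<t$ the variable $\zeta^a_t(u)-\zeta^a_s(e^{-\lambda(t-s)}u)$ is independent of the past up to time $s$. By (G), we may realize $X$ through the $L^2(\Omega)$ limits
\[
X^a_t-X^a_s=\lim_{\eta\downarrow0}\,(\zeta^a_t-\zeta^a_s)(\mathbf 1_{(\eta,\infty)}).
\]
Thus $X_t-X_s$ is an antisymmetric function of the pair $(\zeta_s,\zeta_t)$.

For $\theta\in\R^d$ and $t\ge0$, define an operator on the complex space $L^2(\gamma\otimes\mu)$ by
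\[
T_\theta(t)F(z,y)=\E\big[e^{i\theta\cdot X_t}F(\zeta_t,e^{X_t\cdot V}y)\,\big|\,\zeta_0=z\big].
\]
It is a contraction. It is strongly continuous in $t$, as one checks on products $u(z)g(y)$ with $u$ bounded and continuous and $g\in C_c(M)$. It is also self-adjoint. Indeed, the substitution $y'=e^{X_t\cdot V}y$ gives
\[
\langle T_\theta(t)F,\tilde F\rangle
=\E\int F(\zeta_t,y')\,\overline{e^{-i\theta\cdot X_t}\tilde F(\zeta_0,e^{-X_t\cdot V}y')}\,\mu(dy'),
\]
and exchanging $\zeta_0$ with $\zeta_t$ preserves their joint law and changes the sign of $X_t$.

Put $Q_\theta=T_\theta(1/n)$. By the Markov property,
\begin{equation}\label{power}
Q_\theta^jF(z,y)=\E\big[e^{i\theta\cdot X_{j/n}}F(\zeta_{j/n},Y^{n,y}_{j/n})\,\big|\,\zeta_0=z\big].
\end{equation}
Let $P$ act on the variable $y$, and let $\mathbb K=L^2(\gamma)\otimes\K$ be its range. We claim that
\begin{equation}\label{strong}
Q_\theta^{j_n}\longrightarrow T_\theta(t)P\quad\text{strongly, whenever }j_n/n\to t>0 .
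\end{equation}

\step{Step 1: the invariant part.} By (B), $T_\theta(t)$ preserves $\mathbb K$. By (\ref{chain}) and (\ref{power}), $Q_\theta^j=T_\theta(j/n)$ on $\mathbb K$. This proves (\ref{strong}) on $\mathbb K$.

\step{Step 2: the orthogonal part.} By (\ref{perp}), it remains to treat $F=u(z)g(y)$, where $u$ is bounded and continuous and $g=W\varphi\neq0$, with $W\in\I$ and $\varphi\in C_c^\infty(M)$. Put $w_s=\overline{u(\zeta_0)}\,e^{i\theta\cdot X_s}u(\zeta_s)$. Then
\[
\frac1n\sum_{j<n}\langle Q_\theta^jF,F\rangle
=\int g(y)\,\E\Big[\frac1n\sum_{j<n}w_{j/n}\,g(Y^{n,y}_{j/n})\Big]\mu(dy).
\]
This tends to $0$. Indeed, $w$ is bounded and continuous in probability, so up to an arbitrarily small error we may take it constant on the intervals of a fixed partition of $[0,1]$. On each interval, the Riemann sum of $g(Y^{n,y})$ differs from its integral by a vanishing amount, since the $V_ag$ are bounded and $X$ is continuous. Theorem \ref{erg} applies to these integrals, with initial density proportional to $|g|$.

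Let $\nu_n$ be the spectral measure of $F$ for the self-adjoint contraction $Q_\theta$. We have shown that
\[
\int_{[-1,1]}\frac1n\sum_{j<n}x^j\;\nu_n(dx)\longrightarrow0 .
\]
The integrand is nonnegative. For fixed $L>0$ and $n>L$, it is at least $(1-L/n)^n$ on $[1-L/n,1]$. Hence $\nu_n([1-L/n,1])\to0$. Moreover,
\[
\nu_n([-1,0])\le\langle F-Q_\theta F,F\rangle\longrightarrow0
\]
by strong continuity. It follows that
\[
\limsup_n\|Q_\theta^{j_n}F\|^2=\limsup_n\int x^{2j_n}\nu_n(dx)\le e^{-2Lt}\|F\|^2 .
\]
Letting $L\to\infty$ proves (\ref{strong}).

\step{Step 3: several times.} For $f\in L^2(\mu)$, the map $x\mapsto f\circ e^{x\cdot V}$ is continuous into $L^2(\mu)$. We may therefore replace each $t_i$ on the left of (\ref{limit}) by $\lfloor nt_i\rfloor/n$. Both sides are bounded linear functions of $G\in L^2(\Omega)$, uniformly in $n$, so it suffices to take for $G$ a complex exponential of finitely many increments of $X$.

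By the Markov property, the factor of $G$ involving times after $t_p$ can be replaced by a bounded function $u(\zeta_{t_p})$. By approximation, we may take $u$ continuous. We add the other times occurring in $G$ to the list of the $t_i$, with the convention $f_i=Pf_i=1$ at those times. With $t_0=0$, we have reduced to
\[
G=u(\zeta_{t_p})\exp\Big(i\sum_{l=1}^p\theta_l\cdot(X_{t_l}-X_{t_{l-1}})\Big),
\]
and these times may be rounded as well. With $j_l=\lfloor nt_l\rfloor-\lfloor nt_{l-1}\rfloor$, the expectation on the left of (\ref{limit}) becomes the integral with respect to $\gamma(dz)$ of
\[
Q_{\theta_1}^{j_1}\,f_1\,Q_{\theta_2}^{j_2}\,f_2\cdots f_{p-1}\,Q_{\theta_p}^{j_p}(u\otimes f_p),
\]
where the $f_l$ act by multiplication. By (\ref{strong}), this converges in $L^2(\gamma\otimes\mu)$ to the same expression with $T_{\theta_l}(t_l-t_{l-1})P$ in place of $Q^{j_l}_{\theta_l}$. These operators take values in $\mathbb K$. By (\ref{cond}), the limit is thus unchanged when every $f_l$ is replaced by $Pf_l$. For the functions $Pf_l$, however, (\ref{limit}) follows directly from (\ref{chain}).
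\end{proof}

\subsection{Examples}

In the following examples, $X$ is as in Theorem \ref{main}.

\begin{example}[Linear equations]
Let $A_1,\dots,A_d$ be arbitrary real $q\times q$ matrices, and let $\dot Y^n=Y^n\sum_aA_a\dot X^{n,a}$, $Y^n_0=\mathrm{Id}$. Let $K$ be the closed subgroup of $GL_q(\R)$ generated by $\exp\I$, where $\I$ is spanned by the iterated commutators of length at least two.
\begin{enumerate}
\item If $K$ is compact, then $(Y^n_{t_i})_{i\le p}$ converges in law, jointly with $X$, to $(e^{X_{t_i}\cdot A}\,U_i)_{i\le p}$. Here the $U_i$ are i.i.d., Haar distributed on $K$, and independent of $X$.
\item If $K$ is not compact, then $\|Y^n_t\|\to\infty$ in probability for every $t>0$.
\end{enumerate}
\end{example}

To see this, take $M=GL_q(\R)$ with a right Haar measure. Then $\K$ consists of the functions invariant under right translation by $K$. If $K$ is compact, $Pf(y)=\int_Kf(yk)dk$. Otherwise $\K=\{0\}$, since $\langle f,f(\cdot\,k)\rangle\to0$ as $k$ leaves compact sets. For $f_i\in C_c(M)$, both expectations in (\ref{limit}) are equicontinuous in $y$, because $Y^{n,y}=yY^n$. So (\ref{limit}) holds at $y=\mathrm{Id}$. In the second case $Y^n_t$ leaves every compact subset of $GL_q(\R)$, while its determinant $\exp(\sum_aX^{n,a}_t\operatorname{tr}A_a)$ has a nonzero limit. The rolling ball belongs to the first case, with $K=SO(3)$.

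\begin{example}[Rolling on a surface]
Let $S$ be a compact connected oriented analytic Riemannian surface which is not flat. Develop the planar path $X^n$ onto $S$ by rolling without slipping, from an independent initial frame with a density. Then the frames at distinct positive times converge to independent uniform frames, independent of $X$. In particular, the positions become independent and uniform on $S$.
\end{example}

Here $M$ is the oriented orthonormal frame bundle, $\mu$ is the Liouville measure, and $V_1,V_2$ are the horizontal fields. If $\Theta$ generates the rotations of the frame and $\kappa$ is the curvature, then
\[
[V_1,V_2]=\kappa\Theta,\qquad[V_1,\kappa\Theta]=(V_1\kappa)\Theta-\kappa V_2,\qquad[V_2,\kappa\Theta]=(V_2\kappa)\Theta+\kappa V_1 .
\]
So $\I$ has rank three where $\kappa\ne0$. By the proof of Lemma \ref{inv}, its rank is preserved by the maps $e^{x\cdot V}$, which carry any frame above any point of $S$. Hence (H) holds. For $H>1/4$, the same construction converges to a continuous process on $S$.

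\begin{example}[Transport]
On the torus $\R^2/2\pi\mathbf Z^2$, let $V_1,\dots,V_4$ be the shear flows with stream functions $\cos y_1$, $\sin y_1$, $\cos y_2$, $\sin y_2$. Let $\phi^n$ solve $\partial_t\phi^n+\sum_a\dot X^{n,a}V_a\phi^n=0$, with square-integrable initial datum $\phi_0$ of mean zero. Then $\E\|\phi^n_t\|^2_{H^{-1}}\to0$ for every $t>0$, although $\|\phi^n_t\|_{L^2}=\|\phi_0\|_{L^2}$.
\end{example}

Up to sign, the Poisson bracket of $e^{ik\cdot y}$ and $e^{il\cdot y}$ is $(k_1l_2-k_2l_1)e^{i(k+l)\cdot y}$. It follows that $\I$ contains every field whose stream function is a trigonometric polynomial. The motion of two points therefore satisfies (H), the open set being the complement of the diagonal. By Theorem \ref{main}, for each real smooth $f$,
\[
\E\langle\phi^n_t,f\rangle^2=\iint\phi_0(y)\phi_0(y')\,\E\big[f(Y^{n,y}_t)f(Y^{n,y'}_t)\big]\,dy\,dy'\longrightarrow0 .
\]
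This deals with each Fourier mode, and the conserved $L^2$ norm controls the tail of the series defining the $H^{-1}$ norm.

\section{Stochastic calculus}\label{STOCH}

We first identify the equation which survives in the presence of a drift. Let $M$ be compact, and let $\pi:M\to\bar M$ be a surjective submersion with connected fibers. Assume that $\I$ spans exactly the tangent space of the fiber at each point. Then $P$ is the average over fibers, and it preserves smoothness.

For $\varphi\in C^\infty(\bar M)$, $W\in\I$ and $a\ge1$, we have $WV_a(\varphi\circ\pi)=[W,V_a](\varphi\circ\pi)=0$. Thus $V_1,\dots,V_d$ project to fields $\bar V_1,\dots,\bar V_d$ on $\bar M$, and these commute. The drift need not project. Define its average $\bar V_0$ by $(\bar V_0\varphi)\circ\pi=PV_0(\varphi\circ\pi)$. The Doss--Sussmann solution of
\begin{equation}\label{strat}
dZ=\bar V_0(Z)\,dt+\sum_{a=1}^d\bar V_a(Z)\,d^\circ X^a,\qquad Z_0=\pi(Y_0),
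\end{equation}
is $Z_t=e^{X_t\cdot\bar V}z_t$, where $\dot z_t=\big((e^{-X_t\cdot\bar V})_*\bar V_0\big)(z_t)$ and $z_0=Z_0$.

\begin{corollary}\label{aver}
In this setting, under the assumptions of Theorem \ref{erg}, $\pi(Y^n)$ converges to the solution $Z$ of (\ref{strat}), uniformly on $[0,T]$ in probability.
\end{corollary}

\begin{proof}
Put $x^n_t=X^n_t-X^n_0$ and $z^n_t=e^{-x^n_t\cdot\bar V}\pi(Y^n_t)$. For $\varphi\in C^\infty(\bar M)$, let $\varphi_x=\varphi\circ e^{-x\cdot\bar V}\circ\pi$ and $g_x=V_0\varphi_x-PV_0\varphi_x$. Since the $\bar V_a$ commute,
\[
\varphi(z^n_t)=\varphi(z_0)+\int_0^t\big((e^{-x^n_s\cdot\bar V})_*\bar V_0\big)\varphi\,(z^n_s)\,ds+\int_0^tg_{x^n_s}(Y^n_s)\,ds .
\]
For $x$ in a compact set, $g_x(y)$ is a uniform limit of finite sums $\sum_l\chi_l(x)g_{x_l}(y)$ with continuous $\chi_l$. Also $x^n\to X$ uniformly. Approximating $\chi_l(X)$ by step processes and applying Theorem \ref{erg} to each $g_{x_l}$, we see that the last integral tends to $0$, uniformly in $t$, in probability. Take for $\varphi$ the coordinates of an embedding of $\bar M$ in a Euclidean space. Gronwall's lemma gives $z^n\to z$.
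\end{proof}

Finally, any system becomes divergence-free when its Jacobian is added as a coordinate. In the next statement, the fields are not assumed to preserve $\mu$.

\begin{corollary}\label{compr}
Let $V_1,\dots,V_d$ be arbitrary smooth fields on a compact connected manifold, such that $\I$ spans every tangent space. Let $V_0=0$, let $X$ and $X^n$ be as in Theorem \ref{main}, and let $Y_0$ be independent of $X$, with a density. Denote by $J^n_t$ the Jacobian determinant of $y\mapsto Y^{n,y}_t$ at $Y_0$, with respect to $\mu$. Exactly one of the following holds.
\begin{enumerate}
\item The $V_a$ preserve a common probability with a smooth positive density. Then $Y^n_{t_1},\dots,Y^n_{t_p}$ converge to independent variables with that law, independent of $X$.
\item For every $t>0$, $|\log J^n_t|\to\infty$ in probability.
\end{enumerate}\end{corollary}

\begin{proof}
If such a probability exists, Theorem \ref{main} applies, and $\log J^n_t$ is bounded. In general, on $M\times\R$, the fields $\tilde V_a=V_a+(\operatorname{div}_\mu V_a)\,\partial_\ell$ preserve $e^{-\ell}\mu(dy)d\ell$. The corresponding solution is $(Y^n_t,\ell_0+\log J^n_t)$. Let $\tilde\K$ be the associated space of invariant functions. If $\tilde\K=\{0\}$, then (B) holds, and Theorem \ref{main} for the indicators of the sets $M\times[-L,L]$ gives the second alternative.

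Suppose that $0\ne F\in\tilde\K$. Then $\varrho(y)=\int F(y,\ell)^2e^{-\ell}d\ell$ is a nonzero integrable density, invariant under the flows of $\I$. That is,
\[
\operatorname{div}_\mu(\varrho W)=0\qquad(W\in\I).
\]
Since $\I$ spans, these equations imply locally that $d\varrho=\varrho\,\alpha$, for a smooth one-form $\alpha$ not depending on $\varrho$. So $\varrho$ is smooth and, by connectedness, positive, and every solution is a multiple of it. Because $[W,V_a]\in\I$, the function $\operatorname{div}_\mu(\varrho V_a)$ is another solution. Its integral is zero, so it vanishes. Thus all the $V_a$ preserve $\varrho\mu$, and the first alternative holds.
\end{proof}

\section{Appendix}\label{APP}

\begin{proof}[Proof of Lemma \ref{noise}]
The spectral density $\mathsf s$ of a component of $X$ is defined by $\delta^2(r)=\int|e^{i\omega r}-1|^2\mathsf s(\omega)d\omega$. Suppose that $\sum v_k<\infty$ and
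\begin{equation}\label{dom}
\sum_k\frac{v_k\lambda_k}{\pi(\lambda_k^2+\omega^2)}\le\mathsf s(\omega).
\end{equation}
The $k$th term is the spectral density of $\xi^{ka}$. Let $R^\infty$ be an independent centered Gaussian process vanishing at $0$, with i.i.d.\ components and stationary increments, whose spectral density is the difference of the two sides. Then $R^\infty+\sum_k(\xi^k-\xi^k_0)$ converges in $L^2(\Omega)$ at each time and has the finite-dimensional laws of $X$. Its continuous version has the independence property in (A).

Take $\lambda_k=2^k$. For $v_k=c'2^{-k/2}$, the left side of (\ref{dom}) is at most $Cc'(1+|\omega|)^{-3/2}$, and $\sum\lambda_kv_k^2=\infty$. This proves the second assertion.

Under (G), $\mathsf s(\omega)=\pi^{-1}\int\lambda(\lambda^2+\omega^2)^{-1}\Pi(d\lambda)$ and $\int\min(1,\lambda)\Pi(d\lambda)<\infty$. So the summable sequence $v_k=\frac12\Pi([2^k,2^{k+1}))$ satisfies (\ref{dom}); indices with $v_k=0$ are discarded. From $1-e^{-x}\le\min(1,x)$ we get
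\[
2^{j/2}\delta^2(2^{-j})\le C2^{-j/2}+C\sum_k2^{-|k-j|/2}\,2^{k/2}v_k\qquad(j\ge0).
\]
If $\sum_k2^kv_k^2$ were finite, Young's inequality would give $\sum_j2^j\delta^4(2^{-j})<\infty$. As $\delta$ is increasing, this contradicts (G).
\end{proof}

\begin{proof}[Proof of Lemma \ref{bracket}]
\emph{Step 1: Riemann sums.} Let $\varpi_j$ and $\varpi'_j$ be the oscillations of $\xi$ and $R$ on $[t_j-\varepsilon,t_{j+1}+\varepsilon]$. By continuity,
\[
\eta_n:=\max_j\,(h_j+\varpi_j+\varpi'_j)\longrightarrow0\quad\text{a.s.}
\]
By (\ref{ou}) and Doob's inequality, $\sup_n\E\sum_j\varpi_j^2<\infty$. Let $\hat\xi$ and $\hat R$ be obtained by applying the $n$th approximation to $\xi$ and $R$. Their total variations on $[t_j,t_{j+1}]$ are at most $C\varpi_j$ and $C\varpi'_j$.

The path $\xi$ is bounded, and $F$ has compact support in $y$. Hence $F(\xi_s,Y^n_s)$ differs from $F_j$ and from $F'_j$ by $O(\eta_n)$ on $[t_j,t_{j+1}]$. Here and in Step 2 the constants may be random, but they do not depend on $j$ or $n$. This proves the first assertion.

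\step{Step 2: expansion on one interval.} For $0\le\alpha\le1$, let $y^\alpha$ solve (\ref{ode}) on $[t_j,t_{j+1}]$, starting from $Y^n_{t_j}$, with $X^n$ replaced by $\hat R+\alpha\sum_{l\le m}\hat\xi^l$. Let $\Phi^\alpha_s$ be the flow of this equation from $s$ to $t_{j+1}$. For $\varphi\in C_c^\infty(M)$, variation of constants gives
\[
\frac d{d\alpha}\varphi(y^\alpha_{t_{j+1}})=\sum_{l,b}\int_{t_j}^{t_{j+1}}V_b(\varphi\circ\Phi^\alpha_s)(y^\alpha_s)\,d\hat\xi^{lb}_s .
\]
The driving path has length $O(\eta_n)$. Thus, for large $n$, the integrand is $V_b\varphi(Y^n_{t_j})+O(\eta_n)$. This is uniform in the starting point, since everything vanishes when that point lies outside a fixed compact neighborhood of the support of $\varphi$.

Integrate in $\alpha$, apply the result to the coefficients of $F$, and use Taylor's formula in $z$. With $\hat\Delta_j\xi=\hat\xi_{t_{j+1}}-\hat\xi_{t_j}$, we obtain
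\begin{equation}\label{taylor}
F'_j-F_j=r_j+\sum_{l,b}\Big[\Big(\frac{\partial F}{\partial z^{lb}}\Big)_j\Delta_j\xi^{lb}+(V_bF)_j\,\hat\Delta_j\xi^{lb}\Big]+O(\eta_n\varpi_j),
\end{equation}
where $r_j=F(\xi_{s_j},y^0_{t_{j+1}})-F_j=O(\eta_n)$.

\step{Step 3: summation.} Multiply (\ref{taylor}) by $\Delta_j\xi^{ka}$ and sum over $j$. The remainders contribute $O(\eta_n\sum_j\varpi_j^2)$, which tends to $0$ in probability.

Let $\mathcal F_s$ be generated by $Y_0$, the whole path $R$, and $(\xi_u)_{u\le s}$. Equation (\ref{ou}) holds in this filtration. The variables $r_j$ and $Y^n_{t_j}$ are $\mathcal F_{s_j}$-measurable. So $\sum_jr_j\Delta_j\xi^{ka}$ is the integral, against a fixed semimartingale, of a predictable process tending uniformly to $0$. It tends to $0$ in probability.

Finally, $\hat\Delta_j\xi=\int\psi_j(s)\,d\xi_s$ for a deterministic function $0\le\psi_j\le1$, which equals $1$ on $[s_j,s'_j]$ and vanishes outside $[t_j-\varepsilon,t_{j+1}+\varepsilon]$. Consider the products $\Delta_j\xi^{lb}\,\Delta_j\xi^{ka}$ and $\hat\Delta_j\xi^{lb}\,\Delta_j\xi^{ka}$. Each is $\mathcal F_{s_{j+1}}$-measurable and is $O(h_j)$ in $L^4(\Omega)$. By (\ref{ou}), each has conditional expectation given $\mathcal F_{s_j}$ equal to
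\[
2c_kh_j\mathbf 1_{(l,b)=(k,a)}+O(h_j^{3/2})\quad\text{in }L^4(\Omega).
\]
Their coefficients in (\ref{taylor}) are $\mathcal F_{s_j}$-measurable and bounded in $L^4(\Omega)$. By orthogonality of martingale differences, the remaining sum equals $2c_k\sum_jh_j(D_{ka}F)_j$, up to an error in $L^2(\Omega)$ of order $(\sum_jh_j^2)^{1/2}+\sum_jh_j^{3/2}$. This error tends to $0$, and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inv}]
\emph{Step 1: condition (B).} Under (H), the elements of $\K$ are constant and there is nothing to prove. In the other three cases, each point has a neighborhood on which all elements of $\I$ are combinations, with smooth coefficients, of finitely many $W_1,\dots,W_r\in\I$. For analytic fields this is the standard Noetherian property; see \cite[Chapter 5]{AS}.

Let $A=x\cdot V$. Since $[A,\I]\subset\I$, we have locally $[A,W_i]=\sum_lg_{il}W_l$. For small $s$, the pull-backs $W_i(s)=(e^{sA})^*W_i$ solve the linear system $\dot W_i(s)=\sum_l(g_{il}\circ e^{sA})W_l(s)$. They are therefore obtained from $W_1,\dots,W_r$ by a smooth invertible matrix. Covering a compact piece of trajectory by finitely many such neighborhoods, we see that $e^{A}$ preserves the module of fields which are locally smooth combinations of elements of $\I$. In particular it preserves the rank of $\I$. As $\K$ is the set of $L^2$ functions annihilated by this module, (B) follows.

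\step{Step 2: the chain rule.} Let $A=x\cdot V$ and $A'=x'\cdot V$. Write $U_A(s)f=f\circ e^{sA}$; these operators act on distributions, smoothly in $s$. For $f\in\K$, condition (B) gives
\[
\frac d{ds}\,U_A(-s)A'U_A(s)f=U_A(-s)\,[A',A]\,U_A(s)f=0 .
\]
Hence $A'U_A(s)f=U_A(s)A'f$. Applying this with $U_{A'}(s)f\in\K$ in place of $f$, we find that $u(s)=U_A(s)U_{A'}(s)f$ satisfies $\dot u=(A+A')u$. So $U_{A+A'}(-s)u(s)$ is constant, and
\[
U_A(1)U_{A'}(1)f=U_{A+A'}(1)f .
\]
The map $y\mapsto Y^{n,y}_t$ is a finite composition of maps $e^{x_j\cdot V}$ with $\sum_jx_j=X^n_t$. Iterating the last identity gives (\ref{chain}).
\end{proof}

\end{document}
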